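# RIGIDITY OF SUBSTITUTION TILING SPACES WITH ROTATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We classify the all-orientation spaces of self-similar substitution tilings up to homotopy equivalence, in every dimension and with no restriction on the orientations of the tiles. Two such spaces are homotopy equivalent exactly when they are homeomorphic, exactly when they contain tilings that are mutually locally derivable along a linear map, and exactly when powers of the two substitution maps are conjugate. In particular the stretching factors have a common power, and the relative orientation groups agree. This separates all $(m,n)$-pinwheel spaces with $m$ and $n$ coprime.

Subject Classification: 37B52, 52C23, 52C22

## 1. Introduction.

How much of a substitution rule can be recovered from the bare topology of its space of tilings? We answer this question for self-similar substitutions of $\mathbb R^d$, when the space includes the rotations of each tiling as well as its translates.

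Ormes, Radin and Sadun [ORS] took up the question in the plane. Using an order on the top Čech cohomology, they showed that homeomorphic spaces with area stretching factors $\lambda,\lambda'$ satisfy $\mathbb Q(\lambda)=\mathbb Q(\lambda')$, and that integer stretching factors have the same prime divisors. Their theorem covers "fixed-orientation" spaces, which are closures of translation orbits of tilings with finitely many tile orientations. It also covers "all-orientation" spaces, which are closures of orbits under all rigid motions and include the pinwheel. They suggested that their invariant might survive under maps more general than homeomorphisms.

For fixed-orientation spaces much more has since been learned. In dimension one, Barge and Swanson [BaS] proved that a homeomorphism forces powers of the two substitution maps to be conjugate. Kwapisz [Kwa] showed in all dimensions that homeomorphic self-similar spaces have translation actions that are conjugate up to a linear map. Cortez and Durand [CoD] showed that a common non-periodic tiling factor forces the stretching factors to have a common power. Barge and Olimb [BaO] extended the Barge–Swanson theorem to the plane under additional hypotheses, and Julien and Sadun [JuS] described the homeomorphisms of general translationally finite spaces.

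When tiles appear in infinitely many orientations, the corresponding results start from a conjugacy of the Euclidean actions. Holton, Radin and Sadun [HRS] proved that such a conjugacy is a sliding block code, forces a common power of the stretching factors, and preserves the relative orientation group of [RaS]. They observed that [ORS] does not separate the $(1,2)$- and $(3,4)$-pinwheel spaces, and proved that these two are not conjugate. The cohomology of the ordinary pinwheel space is known [BDHS], but we know of no general theorem on homeomorphisms of such spaces beyond [ORS]. One difficulty is that a homeomorphism can rotate tilings by varying amounts along an orbit. Its displacement then takes values in a nonabelian group and cannot simply be averaged to a linear map.

We prove the following. The terms are defined in section 2.

**Theorem 1.** *Let $X$ and $Y$ be the all-orientation spaces of primitive, recognizable substitutions $\phi$ and $\psi$ of $\mathbb R^d$ with finite local complexity, and let $\lambda,\lambda'$ be their volume stretching factors. The following are equivalent.*

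1. *$X$ and $Y$ are homotopy equivalent.*
2. *$X$ and $Y$ are homeomorphic.*
3. *Some $x\in X$ and $y\in Y$ are mutually locally derivable along a linear map $A$.*
4. *There are integers $m,l\ge1$ and a homeomorphism $h:X\to Y$ with $h\phi^m=\psi^lh$.*

*When these hold, $m$ and $l$ can be chosen so that*
$$\lambda^m=\lambda'^{\,l},$$
*and the relative orientation groups $G(x)$ and $G(y)$ are conjugate in $O(d)$. If $G(x)$ acts irreducibly on $\mathbb R^d$, then $A$ is a similarity, and some homeomorphism $h$ satisfies $h(gz)=AgA^{-1}h(z)$ for all rigid motions $g$ and all $z\in X$.*

Since $\phi$ and its powers have the same tiling space, no stronger relation between $\lambda$ and $\lambda'$ is possible. In section 6 we recover the theorem of [ORS] and separate the coprime pinwheels. These include the pair $(1,2)$, $(3,4)$, and also the pair $(1,8)$, $(4,7)$, which both have $\lambda=65$. We also extend the Barge–Swanson theorem to fixed-orientation spaces in every dimension.

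Theorem 1 comes from a description of individual maps, which need not be invertible. Roughly, a continuous map is *non-collapsing* if, along some orbit, it spreads arbitrarily large balls over regions of comparable volume. Homotopy equivalences and equivariant factor maps are examples. A local derivation along a linear map $A$ induces an explicit continuous map $h_A:X\to Y$ (Lemma 8).

**Theorem 2.** *Let $X,Y$ be as above and let $h:X\to Y$ be continuous and non-collapsing. Then there are $x\in X$ and $y\in Y$, with $y$ locally derivable from $x$ along a linear map $A$, such that:*

1. *$h$ is homotopic to $z\mapsto Q(z)h_A(z)$ for a continuous $Q:X\to SO(d)$;*
2. *$h_A\phi^m=\psi^lh_A$ and $\lambda^m=\lambda'^{\,l}$ for some $m,l\geq1$.*

*If $h$ is a homotopy equivalence, then the derivability is mutual and $h_A$ is a homeomorphism.*

The device of conjugating a map by high powers of the two substitutions is taken from [HRS], and renormalization is also central to [Kwa]. We apply it to quasi-isometries of $\mathbb R^d$ that respect the repetitions in a tiling. Differentiation takes the place of averaging, as is customary in the study of quasi-isometric rigidity.

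## 2. Tiling spaces and local derivability.

The examples to keep in mind are the $(m,n)$-pinwheels of [ORS, HRS], for integers $0<m<n$. The tiles are a right triangle with legs $m,n$ and its mirror image. A tile enlarged by $\sqrt{m^2+n^2}$ is cut along its altitude, and the two pieces are subdivided into $m^2$ and $n^2$ tiles. Thus $\lambda=m^2+n^2$. The relative orientation group is generated by the rotations through $\pi/2$ and $2\arctan(m/n)$ [HRS, §I].

In general, let $E$ be the group of orientation-preserving isometries of $\mathbb R^d$, which we call motions. Write $\tau_v$ for translation by $v$, $\rho(g)$ for the rotation part of $g$, and $|g|=|g(0)|$. Then $|gg'|\le|g|+|g'|$ and $|g^{-1}|=|g|$. Balls $B(p,r)$ are closed, and $x-p$ means $\tau_{-p}x$.

Fix finitely many labelled prototiles. Each is a compact set that equals the closure of its interior and has the origin in its interior. A tile is a pair $(g,a)$ with $g\in E$ and $a$ a prototile, and it occupies the set $g(a)$. So a motion is determined by its effect on one tile.

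Let $c>1$ and $\delta(p)=cp$. A substitution $\phi$ assigns to each prototile $a$ a finite patch tiling $\delta(a)$, and extends to patches and tilings by $\phi(gt)=\delta g\delta^{-1}\phi(t)$. Its volume stretching factor is $\lambda=c^d$. The all-orientation space $X$ consists of the tilings in which every finite patch is carried by a motion into some $\phi^n(a)$. We assume:

- *Primitivity:* for some $n$, each $\phi^n(a)$ contains tiles of every type.
- *Finite local complexity:* for each $r$, the patches formed by the tiles meeting a ball of radius $r$ are finite in number, up to motions.
- *Recognizability:* $\phi:X\to X$ is a bijection.

The systems of [ORS] satisfy these assumptions. Recognizability holds for non-periodic tilings with finitely many orientations [Sol] and for the pinwheels [HRS, Theorem 2]. For the second space $Y$ we write $\psi,c',\delta',\lambda'$.

We say that $g$ *matches $x$ to $x'$ on* a set $S$ if $g$ carries the tiles of $x$ meeting $S$ onto the tiles of $x'$ meeting $gS$. If $g=1$ we say that $x$ and $x'$ *agree* on $S$. Matchings can be restricted, inverted and composed. Two tilings are close if a motion near $1$ matches one to the other on a large ball about the origin.

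We use the standard facts that $X$ is compact and metrizable, that $E$ acts continuously, and that $\phi$ is a homeomorphism (see [HRS, Sad]). The set $\Xi$ of tilings containing a tile $(1,a)$ is totally disconnected, and $(g,\xi)\mapsto g\xi$ is a local homeomorphism of $E\times\Xi$ onto $X$.

Fix an open neighborhood $U$ of $1$ in $E$ so small that, for $e,e'\in U$ and any tile $t$ containing the origin, $|e|\le1$ and the interiors of $et$ and $e't$ meet. Then:

$$\text{two elements of $U$ that carry a tile containing $0$ into the same tiling are equal.}\tag{1}$$

The next lemma collects familiar properties; compare [Sol, HRS]. We take the same $U$ and $K$ for $X$ and $Y$.

**Lemma 1.** *There is $K\ge1$ such that the following hold for all $x,x'\in X$.*

*(a) If $g$ matches $x$ to $x'$ on $B(p,r)$, then $\delta^ng\delta^{-n}$ matches $\phi^nx$ to $\phi^nx'$ on $B(c^np,c^nr)$. Conversely, if the latter matching holds on $B(c^np,c^n(r+K))$, then the former holds on $B(p,r)$.*

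*(b) For all $p,p'$ and $r\ge1$, some $g$ matches $x$ to $x'$ on $B(p,r)$, with $gB(p,r)\subset B(p',Kr)$. In particular every $E$-orbit is dense.*

*(c) The stabilizer of $x$ in $E$ has at most $K$ elements. In particular it contains no nontrivial translation.*

*(d) For each $C$ there is $r$, independent of $x$, with this property: a motion that matches $x$ to itself on a ball of radius $r$, and moves no point of that ball by more than $C$, is the identity.*

Proof: (a) The first statement is immediate. We claim that for some $D$, agreement of $\phi x$ and $\phi x'$ on $B(0,D)$ implies agreement of $x$ and $x'$ at $0$. Otherwise take counterexamples $x_j,x'_j$ with $D=j$, and pass to convergent subsequences. The two limits are equal because $\phi$ is injective. So motions $e_j\to1$ match $x_j$ to $x_j'$ on $B(0,1)$. Both $\delta e_j\delta^{-1}$ and $1$ then match $\phi x_j$ to $\phi x_j'$ at $0$. By (1), $e_j=1$ for large $j$, a contradiction. Applying the claim at every point and iterating gives the converse for any $K\ge D/(c-1)$.

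(b) By primitivity and finite local complexity there is $N$ such that every $\phi^N(a)$ contains a copy of every patch of radius $1$. Choose $n\geq 0$ with $c^{n-1}<r\le c^n$. Copy the patch of $\phi^{-n}x$ on $B(c^{-n}p,1)$ into a level $N$ supertile of $\phi^{-n}x'$ containing $c^{-n}p'$, and apply $\phi^n$.

(c) An element $g$ of the stabilizer with $|g|\le1$ sends a fixed tile containing $0$ to a tile meeting $B(0,1)$. So the number of such elements is uniformly bounded. Any finite subset of the stabilizer of $x$, conjugated by $\delta^{-n}$ with $n$ large, consists of such elements for $\phi^{-n}x$.

(d) Otherwise there are $g_j\ne1$ matching $x_j$ to itself on $B(0,j)$ and moving no point of it by more than $C$. Pass to limits $g$ and $x$. Then $gx=x$, and $g$ has bounded displacement, so it is a translation. By (c), $g=1$, and then (1) gives $g_j=1$ for large $j$. ∎

An *expansion of $x$ of order $n\geq 1$* is a similarity $\sigma=g\delta^n$ with $g\phi^n(x)=x$. Powers of an expansion are expansions. Two expansions of $x$ with the same ratio differ by an element of the stabilizer. By Lemma 1(a), if $s$ matches $x$ to itself on $B(p,r)$, then $\sigma s\sigma^{-1}$ does so on $B(\sigma p,c^nr)$.

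Some $x\in X$ has a linear expansion. To see this, choose $n$ and $g$ so that $g\phi^n(a)$ contains the tile $(1,a)$ in the interior of its support. The patches $(g\phi^n)^j(a)$ increase to a tiling with expansion $g\delta^n$. Now translate the fixed point of this expansion to the origin.

**Definition 1.** Let $A$ be an affine bijection of $\mathbb R^d$. A tiling $y$ is *locally derivable from $x$ along $A$* if for each $r$ there is $R$ with this property: whenever $g$ matches $x$ to itself on $B(p,R)$, the map $AgA^{-1}$ is a motion and matches $y$ to itself on $B(Ap,r)$. The derivability is *mutual* if also $x$ is locally derivable from $y$ along $A^{-1}$.

For $A=1$ this is the rotation-respecting form of the local derivability of Baake, Schlottmann and Jarvis [BSJ].

**Definition 2.** For $r>0$, let $G_r(x)$ be generated by the rotation parts of the motions that match $x$ to itself on some ball of radius $r$. The *relative orientation group* is $G(x)=\bigcap_rG_r(x)$.

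In the plane this is the usual group of [RaS, ORS]. Indeed, since $SO(2)$ is abelian, Lemma 1(b) shows that $G_r(x)$ does not depend on $x$. It decreases with $r$, and Lemma 1(a) gives $G_r\subset G_{cr}$, so it does not depend on $r$ either. For small $r$ it is generated by the rotations between tiles of the same type.

## 3. Continuous maps and coarse derivations.

In this section we pass from a map between tiling spaces to maps of $\mathbb R^d$. Let $\tilde E$ be the universal covering group of $E$. It acts through $E$, and it contains the translations in a canonical way.

**Lemma 2.** *Let $W$ be $\tilde E$ or $[0,1]$, with base point $w_0=1$ or $0$ respectively. For a continuous $H:W\times X\to Y$ there is a continuous $u:W\times X\to\tilde E$ with $u(w_0,x)=1$ and $H(w,x)=u(w,x)H(w_0,x)$. For each fixed $x$, these conditions determine the continuous map $u(\cdot,x)$.*

Proof: Each point has a neighborhood $W_1\times X_1$, with $W_1$ connected, on which $H(w,x)=v(w,x)\xi(x)$. Here $v$ is continuous into $\tilde E$ and $\xi(x)$ lies in the transversal $\Xi$ of $Y$. There is no dependence of $\xi$ on $w$ because $\Xi$ is totally disconnected.

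Stabilizers are discrete, so for fixed $x$ the set $\{(w,g):H(w,x)=gH(w_0,x)\}$ is a covering space of $W$. As $W$ is simply connected, there is a unique section through $(w_0,1)$. Covering a path from $w_0$ to $w$ by finitely many of the neighborhoods above expresses $u$ locally as a product of continuous factors $v(w',\cdot)v(w'',\cdot)^{-1}$. ∎

A continuous $h:X\to Y$ therefore has a continuous displacement $\alpha=\alpha_h:\tilde E\times X\to\tilde E$, with
$$h(gx)=\alpha(g,x)h(x),\qquad \alpha(gg',x)=\alpha(g,g'x)\alpha(g',x).$$
The second identity follows from uniqueness. Define
$$F_x(p)=F^h_x(p)=\alpha(\tau_{-p},x)^{-1}(0).$$
This is the point of the tiling $h(x)$ that sits at the origin in $h(x-p)$. It is continuous in $(x,p)$, and $F_x(0)=0$.

**Definition 3.** The map $h$ is *non-collapsing* if for some $x\in X$
$$\limsup_{r\to\infty}\ r^{-d}\,\mathrm{vol}\{q:\mathrm{dist}(q,F_xB(0,r))\le1\}>0 .$$

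**Lemma 3.** *There is $C\geq1$ such that, for all $x\in X$, $g\in\tilde E$ and $p,q\in\mathbb R^d$,*
$$|F_x(p)-F_x(q)|\le C(1+|p-q|),\tag{2}$$
$$|\alpha(g,x)^{-1}(0)-F_x(g^{-1}(0))|\le C,\tag{3}$$
$$|F_{gx}(gp)-\alpha(g,x)F_x(p)|\le C.\tag{4}$$

Proof: We first bound $|\alpha(g,x)|$ for $|g|\le1$. The kernel of $\tilde E\to E$ is cyclic; let $\zeta$ generate it. Each such $g$ is $g_0\zeta^j$ with $g_0$ in a fixed compact set, and $\alpha(g,x)=\alpha(g_0,x)\alpha(\zeta,x)^j$. Now $\alpha(\zeta,x)$ stabilizes $h(x)$, so its image in $E$ has order at most $K$. Hence $|\alpha(\zeta,x)^j|\le K|\alpha(\zeta,x)|$, and compactness gives a bound $C$.

Since $|F_x(p)-F_x(q)|=|\alpha(\tau_{p-q},x-p)|$, subdividing the segment from $p$ to $q$ gives (2). For (3), write $g=g_1\tau_{-p}$ with $p=g^{-1}(0)$ and $|g_1|=0$. Then $\alpha(g,x)=\alpha(g_1,x-p)\alpha(\tau_{-p},x)$, and the first factor has size at most $C$. Finally, $F_{gx}(gp)=\alpha(g,x)\alpha(\tau_{-gp}g,x)^{-1}(0)$, so (4) follows from (3). ∎

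**Lemma 4.** *Suppose $h':Y\to X$ is continuous and $h'h$ is homotopic to the identity. Let $x\in X$ and $y=h(x)$. Then there is a motion $u$ with $h'(y)=ux$ such that $F^{h'}_yF^h_x$ is at bounded distance from $u$. In particular $h$ is non-collapsing.*

Proof: By Lemma 2, $h'h(z)=u(z)z$ for a continuous $u:X\to\tilde E$. By uniqueness,
$$\alpha_{h'}(\alpha_h(\tau_{-p},x),y)=u(x-p)\,\tau_{-p}\,u(x)^{-1}.$$
Apply the inverse of each side to $0$. By (3) for $h'$, the left side gives a point at bounded distance from $F^{h'}_yF^h_x(p)$. The right side gives a point within $\max|u|$ of $u(x)(p)$. This proves the first claim.

With (2) for $h'$, it follows that $|p-q|\le C'(1+|F^h_xp-F^h_xq|)$ for some $C'$. So $F^h_x$ sends a sufficiently coarse lattice injectively to a $3$-separated set, and $h$ is non-collapsing. ∎

**Lemma 5.** *There is $R_0$ with this property. If $g$ matches $x$ to $x'$ on $B(p,r+R_0)$, then some motion $g'$ matches $h(x)$ to $h(x')$ on $F_xB(p,r)$ and satisfies*
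$$|F_{x'}(gq)-g'F_x(q)|\le C+1\qquad(q\in B(p,r)).$$

Proof: By uniform continuity there is $R_0$ such that, whenever $z$ and $z'$ agree on $B(0,R_0)$, an element of $U$ matches $h(z)$ to $h(z')$ on $B(0,C)$.

Suppose first that $g=1$. For $q\in B(p,r)$ let $e(q)\in U$ be this element for $x-q$ and $x'-q$. Put $\alpha_q=\alpha(\tau_{-q},x)$ and $\alpha'_q=\alpha(\tau_{-q},x')$, and let
$$g'(q)=\alpha_q'^{-1}e(q)\alpha_q\in E .$$
This motion matches $h(x)$ to $h(x')$ on $B(F_xq,C)$, and it takes $F_xq$ to within $1$ of $F_{x'}q$.

For $\tilde q\in B(p,r)$ near $q$, the motion $\alpha'_{\tilde q}g'(q)\alpha_{\tilde q}^{-1}$ lies in $U$ and matches $h(x-\tilde q)$ to $h(x'-\tilde q)$ at $0$. By (1) it equals $e(\tilde q)$. So $g'(q)$ is locally constant, and hence constant on $B(p,r)$.

In general, $gx$ and $x'$ agree on $B(gp,r+R_0)$. Let $g''$ be the motion just found for this pair. Lift $g$ to $\tilde E$ and set $g'=g''\alpha(g,x)$. Both conclusions follow from (4). ∎

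**Definition 4.** Let $L\ge1$. A map $F:\mathbb R^d\to\mathbb R^d$ is an *$L$-coarse derivation from $x$ to $y$* if:

- (C1) $F$ is onto, and $L^{-1}|p-q|-L\le|Fp-Fq|\le L|p-q|+L$ for all $p,q$.
- (C2) Whenever $r\ge1$ and $g$ matches $x$ to itself on $B(p,Lr)$, some motion $g'$ matches $y$ to itself on $B(Fp,r)$ and satisfies $|F(gq)-g'F(q)|\le L$ for $q\in B(p,r)$.

If $w$ is a motion, then $wF$ is an $L$-coarse derivation from $x$ to $wy$. Note also that (C1) implies
$$F(B(p,r))\supset B(Fp,\ r/L-L).\tag{5}$$

**Proposition 1.** *If $h$ is non-collapsing, then for every $x\in X$ the map $F_x$ is a coarse derivation from $x$ to $h(x)$.*

Proof: Let $x_0$ and $r_j\to\infty$ realize the positive upper limit in Definition 3. By (2), a subsequence of the maps $p\mapsto r_j^{-1}F_{x_0}(r_jp)$ converges locally uniformly to a Lipschitz map $F_\infty$. Every neighborhood of the compact set $F_\infty B(0,1)$ eventually contains the rescaled sets of Definition 3. So $F_\infty B(0,1)$ has positive volume. By Rademacher's theorem and the area formula [EvG, Ch. 3], $F_\infty$ has an invertible derivative $M$ at some point.

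Undo the rescaling near that point. For each $\epsilon>0$ we obtain arbitrarily large $s$, a ball $B$ of radius $2Ks$, and an affine map $T$ with linear part $M$, such that $|F_{x_0}-T|\le\epsilon s$ on $B$. Take $s\ge\max(R_0,1)$.

Let $x$ and $p$ be arbitrary. By Lemma 1(b), some $g$ matches $x$ to $x_0$ on $B(p,2s)$ and carries this ball into $B$. Lemma 5 then gives a motion $g'$ with
$$|F_x-g'^{-1}Tg|\le\epsilon s+C+1\quad\text{on }B(p,s).$$
Let $\eta$ be a smooth probability density supported in $B(0,1)$, and let $\tilde F$ be the convolution of $F_x$ with $s^{-d}\eta(\cdot/s)$. Differentiating the kernel gives
$$\|D\tilde F(p)-\rho(g')^{-1}M\rho(g)\|\le\Big(\epsilon+\frac{C+1}{s}\Big)\int|D\eta| .$$
Choose $\epsilon$ and $s$ so that the right side is at most $1/(2\|M^{-1}\|)$. Then $D\tilde F$ is everywhere invertible, and both it and its inverse are bounded.

Hadamard's theorem [Had] states that a $C^1$ map of $\mathbb R^d$ whose derivative has a uniformly bounded inverse is a diffeomorphism. So $\tilde F$ is a bi-Lipschitz homeomorphism. By (2), $F_x$ is at bounded distance from $\tilde F$, which gives the inequalities in (C1). The continuous map $F_x\tilde F^{-1}$ is at bounded distance from the identity, so it is onto by Brouwer's theorem. Thus (C1) holds with some constant $L_0$.

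Now apply Lemma 5 with $x'=x$ and radius $L_0(r+L_0)$, and use (5). This gives (C2) with $L=L_0(1+L_0)+R_0+C+1$. ∎

## 4. The straightening of coarse derivations.

We next show that a coarse derivation from a tiling with an expansion is at bounded distance from an affine local derivation. We need two lemmas. The first says that rescaling preserves the constant, and the second that a coarse derivation is determined by a bounded amount of data.

**Lemma 6.** *Let $F$ be an $L$-coarse derivation from $x$ to $y$, and let $\sigma$ be an expansion of $x$ with ratio $b$. Suppose $k\ge0$ and $1\le b/c'^k\le c'$. Then $\delta'^{-k}F\sigma$ is an $L_1$-coarse derivation from $x$ to $\psi^{-k}y$, where $L_1=c'(K+1)L$. Moreover the error $|F(gq)-g'F(q)|$ in (C2), for this new map, is at most $Lc'^{-k}$.*

Proof: (C1) is immediate. Suppose $r\geq 1$ and $g$ matches $x$ to itself on $B(p,L_1r)$, which contains $B(p,L(r+K))$. Then $\sigma g\sigma^{-1}$ matches $x$ to itself on $B(\sigma p,Lb(r+K))$. So (C2) for $F$ gives a motion $g'$ matching $y$ to itself on $B(F\sigma p,b(r+K))$, with
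$$|F\sigma g(q)-g'F\sigma(q)|\le L\qquad(q\in B(p,r)).$$
Since $b\ge c'^k$, Lemma 1(a) shows that $\delta'^{-k}g'\delta'^k$ matches $\psi^{-k}y$ to itself on $B(\delta'^{-k}F\sigma p,r)$. Applying $\delta'^{-k}$ divides the error by $c'^k$. ∎

**Lemma 7.** *For each $L$ there is $R$ with this property. Let $F,F'$ be $L$-coarse derivations from $x$ to $y,y'\in Y$ respectively. Suppose that $y$ and $y'$ agree on $B(F(0),R)$, and that $|F-F'|\le5L$ on $B(0,R)$. Then some motion $w$ satisfies $wy=y'$ and $|wF-F'|\le7L$ on $\mathbb R^d$.*

Proof: Choose $r$ so that both $r-22L$ and $(r-1)/L-L$ exceed the radius that Lemma 1(d) gives for $Y$ and the constant $14L$. Put $R=KL^2r+L+r$.

Fix $p$. By Lemma 1(b) there is a motion $g$ matching $x$ to itself on a ball $B(p_0,Lr)\subset B(0,KLr)$, with $gp_0=p$. Let $g'$ and $g''$ be the motions that (C2) gives for $F$ and $F'$, and put $w_p=g''g'^{-1}$.

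The tilings $y$ and $y'$ agree on $B(Fp_0,r)$. Also $|Fp_0-F'p_0|\le5L$ and $|g'Fp_0-Fp|\le L$. Composing the three matchings, we find that
$$w_p\text{ matches }y\text{ to }y'\text{ on }B(Fp,r-6L).\tag{6}$$
For $q=gq_0\in B(p,r)$, the points $w_pFq$, $g''Fq_0$, $g''F'q_0$, $F'q$ are successively within $L$, $5L$, $L$ of one another. So
$$|w_pF-F'|\le7L\quad\text{on }B(p,r).\tag{7}$$

Now let $|p-p'|\le1$ and $u=w_{p'}^{-1}w_p$. By (7), $u$ moves no point of $FB(p,r-1)$ by more than $14L$. By (5), this set contains $B(Fp,(r-1)/L-L)$. We also have $|w_pFp-w_{p'}Fp'|\le16L$, so by (6) $u$ matches $y$ to itself on $B(Fp,r-22L)$. Lemma 1(d) gives $u=1$.

Hence $w_p$ is a single motion $w$. Since $F$ is onto, (6) and (7) finish the proof. ∎

**Proposition 2.** *Let $\sigma$ be an expansion of $x\in X$, and let $F$ be a coarse derivation from $x$ to $y\in Y$. Then there is an affine bijection $A$, at bounded distance from $F$, along which $y$ is locally derivable from $x$. Moreover $A\sigma^iA^{-1}$ is an expansion of $y$ for some $i\ge1$.*

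Proof: There are four steps.

Step 1. *The map $F$ nearly intertwines two expansions.* Let $L$ be the constant of $F$ and let $b_0$ be the ratio of $\sigma$. For $n\geq1$ choose $k(n)$ with $1\le b_0^n/c'^{k(n)}<c'$, and set
$$F_n=\delta'^{-k(n)}F\sigma^n,\qquad y_n=\psi^{-k(n)}y .$$
By Lemma 6, $F_n$ is an $L_1$-coarse derivation from $x$ to $y_n$. Let $R$ be the radius that Lemma 7 gives for $L_1$, and fix a finite $1$-dense subset $Z$ of $B(0,R)$.

Choose a motion $v_n$ that takes a tile of $y_n$ containing $F_n(0)$ to a tile $(1,a)$. The values of $v_nF_n$ on $Z$ are then bounded independently of $n$. By finite local complexity, the tilings $v_ny_n$ have only finitely many patches on any fixed ball about the origin.

So there is an infinite set of indices $n$ for which the tilings $v_ny_n$ agree on a ball containing all the balls $B(v_nF_n(0),R)$, and for which the maps $v_nF_n$ differ by at most $1$ on $Z$. By (C1), these maps differ by at most $5L_1$ on $B(0,R)$.

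Take two such indices $n<n'$ with $k=k(n)<k'=k(n')$. Lemma 7 gives a motion $w$ with $wy_n=y_{n'}$ and $wF_n-F_{n'}$ bounded. Put
$$\sigma_1=\sigma^{n'-n},\qquad\sigma'=\delta'^{k'}w\,\delta'^{-k}.$$
Applying $\psi^{k'}$ to $wy_n=y_{n'}$ shows that $\sigma'$ is an expansion of $y$ of order $k'-k$. Since $\delta'^{k'}wF_n=\sigma'F\sigma^n$ and $\delta'^{k'}F_{n'}=F\sigma^{n'}$,
$$\sup|\sigma'F-F\sigma_1|<\infty.\tag{8}$$

Step 2. *The two ratios are equal.* Let $b,b'$ be the ratios of $\sigma_1,\sigma'$, and put $A_j=\sigma'^{-j}F\sigma_1^j$. By (8), $\sup|A_{j+1}-A_j|=O(b'^{-j})$. As in the classical construction of semiconjugacies [Fra], the $A_j$ converge uniformly to a map $A$. This map is at bounded distance from $F$, and
$$\sigma'A=A\sigma_1.\tag{9}$$
From (C1),
$$(b/b')^jL^{-1}|p-q|-Lb'^{-j}\le|A_jp-A_jq|\le(b/b')^jL|p-q|+Lb'^{-j}.$$
If $b>b'$, the $A_j$ could not converge. If $b<b'$, then $A$ would be constant, although it is at bounded distance from $F$. So $b=b'$, and $A$ is bi-Lipschitz.

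Step 3. *The limit is exactly local.* We claim that if $r\geq1$ and $g$ matches $x$ to itself on $B(p,L_1(r+1))$, then there is a motion $g'$ such that
$$g'\text{ matches }y\text{ to itself on }B(Ap,r),\quad\text{and}\quad Ag=g'A\text{ on }B(p,r).\tag{10}$$
The map $\sigma'^{-j}$ is $\delta'^{-j(k'-k)}$ followed by a motion that takes $\psi^{-j(k'-k)}y$ to $y$. So Lemma 6 applies to $A_j$. It gives motions $g_j$ matching $y$ to itself on $B(A_jp,r+1)$, with $|A_jg-g_jA_j|\le Lb^{-j}$ on $B(p,r)$.

For large $j$ this ball contains $B(Ap,r)$, and the points $g_j(Ap)$ converge to $A(gp)$. Each $g_j$ is determined by the image of one tile of $y$ containing $Ap$, and only finitely many images are possible. So a subsequence of the $g_j$ is constant, and its value satisfies (10).

Step 4. *The limit is affine.* By Rademacher's theorem, $A$ is differentiable at some point $p_0$. Let $T$ be its affine approximation there, and put $T_j=\sigma'^jT\sigma_1^{-j}$. By (9) and the equality of the ratios, for each fixed $s$,
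$$\sup_{B(\sigma_1^jp_0,\,s)}|A-T_j|=b^j\,o(b^{-j})\longrightarrow0.\tag{11}$$
Fix $r\ge1$ and put $s=KL_1(r+1)$. By Lemma 1(b) there are motions $g_j$ that match $x$ to itself on $B(0,L_1(r+1))$ and carry this ball into $B(\sigma_1^jp_0,s)$. By (10), there are motions $g_j'$ with $A=g_j'^{-1}Ag_j$ on $B(0,r)$. So (11) shows that, on $B(0,r)$, $A$ is the uniform limit of the affine maps $g_j'^{-1}T_jg_j$.

Since $r$ is arbitrary, $A$ is affine. It is bijective because it is bi-Lipschitz. In (10) we now have $g'=AgA^{-1}$, which is local derivability along $A$. By (9), $A\sigma_1A^{-1}=\sigma'$. ∎

## 5. From local derivations back to maps.

Let $A$ be linear and invertible, with polar decomposition $A=OP$, where $O$ is orthogonal and $P$ is positive definite. Each motion is uniquely $Q\tau_v$ with $Q\in SO(d)$. Define a homeomorphism $\Theta$ of $E$ by
$$\Theta(Q\tau_v)=OQO^{-1}\tau_{Av}.$$
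If $s$ and $AsA^{-1}$ are both motions, then $\rho(s)$ commutes with $A^TA=P^2$, and hence with $P$. In that case $A\rho(s)A^{-1}=O\rho(s)O^{-1}$, and a direct calculation gives
$$\Theta(gs)=\Theta(g)\,AsA^{-1}\qquad(g\in E).\tag{12}$$

**Lemma 8.** *Suppose $y$ is locally derivable from $x$ along the linear map $A$. Then $gx\mapsto\Theta(g)y$ extends to a continuous map $h_A:X\to Y$. If the derivability is mutual, $h_A$ is a homeomorphism. If $x$ and $y$ have linear expansions $\sigma$ and $\sigma'=A\sigma A^{-1}$, of orders $m$ and $l$, then $\lambda^m=\lambda'^{\,l}$ and $h_A\phi^m=\psi^lh_A$.*

Proof: Given $r$, take $R$ from Definition 1. Suppose $e$ matches $gx$ to $g'x$ on $B(0,R)$. Then $s=g'^{-1}eg$ matches $x$ to itself on $B(p,R)$, where $p=g^{-1}(0)$. So $AsA^{-1}$ matches $y$ to itself on $B(Ap,r)$.

We have $\Theta(g)(Ap)=0$, and (12) gives $\Theta(g')AsA^{-1}=\Theta(eg)$. Hence $\Theta(eg)\Theta(g)^{-1}$ matches $\Theta(g)y$ to $\Theta(g')y$ on $B(0,r)$. For $e=S\tau_u$ and $g=Q\tau_v$,
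$$\Theta(eg)\Theta(g)^{-1}=OSO^{-1}\,\tau_{OQPQ^{-1}u},$$
which tends to $1$ as $e\to1$, uniformly in $g$. So the map is well defined and uniformly continuous on a dense orbit, and it extends to $X$.

The same construction for $A^{-1}$ produces $\Theta^{-1}$. In the mutual case it therefore gives the inverse of $h_A$.

For the last statement, taking determinants gives $\lambda^m=\lambda'^{\,l}$, so $\delta^m=\delta'^l$. Write $\sigma=s\delta^m$ and $\sigma'=s'\delta'^l$. Then $s'=AsA^{-1}$, $\phi^mx=s^{-1}x$ and $\psi^ly=s'^{-1}y$. Since $\Theta$ commutes with conjugation by dilations, (12) gives
$$h_A\phi^m(gx)=\Theta(\delta^mg\delta^{-m}s^{-1})y=\delta'^l\Theta(g)\delta'^{-l}\psi^ly=\psi^lh_A(gx).\quad∎$$

**Proof of Theorem 2.** Choose $x$ with a linear expansion $\sigma$, and put $y=h(x)$. Apply Propositions 1 and 2 to $F_x$, and replace $\sigma$ by a power. We obtain an affine $A$, at bounded distance from $F_x$, along which $y$ is locally derivable from $x$, and such that $\sigma'=A\sigma A^{-1}$ is an expansion of $y$.

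Replace $h$ by the homotopic map $z\mapsto h(z)-A(0)$. This translates $y$ and $A$, and changes $F_x$ by a bounded amount. So we may assume that $A$ and $\sigma'$ are linear. Lemma 8 now gives $h_A$ and statement (2).

For (1), consider the triples $(z,w,P')$, where $z\in X$, $w\in E$ and $P'$ is an $SO(d)$-conjugate of $P$, such that
$$h(z)=w\,h_A(z),\qquad|F_z(q)-w(OP'q)|\le C_1\quad\text{for all }q.$$
Here $C_1=C+\sup|F_x-A|$. These conditions are closed, and $q=0$ gives $|w|\le C_1$. So the triples form a compact set.

For $g\in\tilde E$ with rotation part $Q$, we have $\Theta(g)Ag^{-1}=OQPQ^{-1}$. By (4), the set therefore contains
$$(gx,\ \alpha(g,x)\Theta(g)^{-1},\ QPQ^{-1}).$$
Its projection to $X$ is compact and dense, hence all of $X$.

The projection is also injective. The map $F_z$ determines the linear map $\rho(w)OP'$, and so determines $\rho(w)$ and $P'$ by uniqueness of the polar decomposition. It then determines $w$, because $h_A(z)$ has no translational period. Thus $w$ is a continuous function of $z$. Shrinking its translation part to zero gives the homotopy in (1), with $Q(z)=\rho(w(z))$.

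Finally, suppose $h$ has a homotopy inverse $h'$. By Lemma 4, $h'$ is non-collapsing. With $u$ as in that lemma, Proposition 1 shows that $u^{-1}F^{h'}_y$ is a coarse derivation from $y$ to $x$. Apply Proposition 2 to it, using the expansion $\sigma'$. We obtain an affine $A'$ along which $x$ is locally derivable from $y$, such that $A'\sigma'^iA'^{-1}$ is an expansion of $x$ for some $i\geq 1$.

By Lemma 4, $\tau=A'A$ is at bounded distance from the identity, so it is a translation. Both $\sigma^i$ and $\tau\sigma^i\tau^{-1}$ are expansions of $x$, with the same linear part. They differ by a translation stabilizing $x$, so they are equal. Hence $\tau$ fixes the unique fixed point of $\sigma^i$, and $\tau=1$. Thus $A'=A^{-1}$, the derivability is mutual, and $h_A$ is a homeomorphism. ∎

**Proof of Theorem 1.** By Lemma 4 and Theorem 2, (1) implies (3) and (4), with $\lambda^m=\lambda'^{\,l}$. Lemma 8 shows that (3) implies (2). Clearly (4) implies (2), and (2) implies (1).

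Let $x,y$ and $A=OP$ be as in (3). Given $r$, Definition 1 supplies $R$ such that $G_R(x)$ commutes with $P$ and $OG_R(x)O^{-1}\subset G_r(y)$. So $OG(x)O^{-1}\subset G(y)$, and equality holds by symmetry.

The eigenspaces of $P$ are invariant under $G(x)$. If $G(x)$ is irreducible, $P$ is therefore scalar. Then $\Theta(g)=AgA^{-1}$, and $h_A$ is the required equivariant homeomorphism. ∎

## 6. Algebraic consequences and examples.

We first check that the relation $\lambda^m=\lambda'^{\,l}$ contains the conclusions of [ORS]. In that setting $\lambda$ is the Perron eigenvalue of a primitive integer matrix. It is thus an algebraic integer, larger in modulus than its other conjugates. An embedding of $\mathbb Q(\lambda)$ that fixes $\lambda^m$ must then fix $\lambda$, so $\mathbb Q(\lambda)=\mathbb Q(\lambda^m)=\mathbb Q(\lambda')$. If $\lambda$ is an integer, then so is $\lambda'$, and the two have the same prime factors. We now know in addition that the multiplicities are proportional. For instance, the factors $10$ and $20$ cannot belong to homeomorphic spaces.

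In the plane, conjugation by $O(2)$ preserves every subgroup of $SO(2)$. So the relative orientation group itself is a homotopy invariant of the all-orientation space. It is irreducible as soon as it has more than two elements. In that case, homotopy equivalence is the same as conjugacy of the Euclidean actions after a rescaling and possibly a reflection.

**Corollary 1.** *The $(m,n)$-pinwheel spaces, for coprime integers $0<m<n$, are pairwise not homotopy equivalent. In particular no two of them are homeomorphic.*

Proof: Put $\theta=\arctan(m/n)\in(0,\pi/4)$. The number $e^{2i\theta}$ lies in $\mathbb Q(i)$ and is not $\pm1$ or $\pm i$, so it is not a root of unity. Modulo quarter turns, the relative orientation group is therefore infinite cyclic, generated by $2\theta$.

Suppose the $(m',n')$-pinwheel space is homotopy equivalent to this one. Equality of the groups gives $2\theta'\equiv\pm2\theta\pmod{\pi/2}$, so $\theta'=\theta$ or $\theta'=\pi/4-\theta$. In the first case $(m',n')=(m,n)$.

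In the second case $m'/n'=(n-m)/(n+m)$. Since $\gcd(n-m,n+m)$ is $1$ or $2$, we get $\lambda'=2\lambda$ or $\lambda'=\lambda/2$. A common power of $\lambda$ and $\lambda'$ then forces $\lambda$ to be a power of $2$. But $m^2+n^2$ is at least $5$ and is not divisible by $4$. ∎

Fixed-orientation spaces are also covered. The conjugacy of the translation actions below is due to Kwapisz [Kwa] for homeomorphic self-similar spaces. We weaken the hypothesis to homotopy equivalence, and we obtain the conjugacy of the substitution maps without the additional assumptions of [BaO].

**Corollary 2.** *Let $\Omega,\Omega'$ be the translational tiling spaces of primitive, non-periodic, translationally finite substitutions $\Phi,\Psi$ of $\mathbb R^d$, whose expanding linear maps $\Lambda,\Lambda'$ are similarities. If $\Omega$ and $\Omega'$ are homotopy equivalent, then there are an invertible linear map $B$, integers $m,l\ge1$ and a homeomorphism $h:\Omega\to\Omega'$ such that*
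$$h(\omega-v)=h(\omega)-Bv,\qquad h\Phi^m=\Psi^lh,\qquad|\det\Lambda|^m=|\det\Lambda'|^l .$$

Proof: After squaring $\Phi$, we have $\Lambda=cO_0$ with $O_0\in SO(d)$. Give each translation class of tiles its own label, and set $\phi(a)=O_0^{-1}\Phi(a)$. This is a substitution in the sense of section 2. Its space is
$$X=\{Q\omega:Q\in SO(d),\ \omega\in\Omega\}\cong SO(d)\times\Omega,$$
and $\phi(Q\omega)=QO_0^{-1}\Phi(\omega)$. The map $\Phi$ is bijective [Sol], so $\phi$ is recognizable. Construct $Y$ from $\Omega'$ in the same way.

The spaces $X$ and $Y$ are homotopy equivalent. Theorem 2 gives tilings $x=Q_1\omega_1$ and $y=Q_2\omega_2$, and a homeomorphism $h_A$ conjugating powers of $\phi$ and $\psi$ that have equal stretching factors. Since $h_A(Qz)=OQO^{-1}h_A(z)$, it descends to a homeomorphism $h$ between the quotients by $SO(d)$. These quotients are $\Omega$ and $\Omega'$, and $\phi,\psi$ act on them as $\Phi,\Psi$.

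Finally, $h(\omega_1-v)=\omega_2-Bv$ with $B=Q_2^{-1}AQ_1$. The first identity follows because the orbit of $\omega_1$ is dense. ∎

## 7. Conclusion.

An all-orientation substitution tiling space retains its geometry even after the group action is forgotten. Its homotopy type determines the tilings up to a linear map and local recoding, and determines the substitution up to powers and conjugacy. Theorem 2 also bears out the suggestion in [ORS] that the stretching factor constrains maps other than homeomorphisms.

The proof uses finite local complexity to extract a repetition from the rescaled maps. It uses the fact that expansions are similarities to keep those maps uniformly controlled. We make no claim about self-affine substitutions or about infinite local complexity. For pinwheels with $m,n$ not coprime, Theorem 1 reduces the classification to a question of local derivability, which we have not settled in general.
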